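\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Degenerate long wave limit]{Degenerate long wave limit for nonlinear Schr\"odinger and Euler--Korteweg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the modified and generalized KdV and KP-I equations as long wave limits of Hamiltonian systems of Euler--Korteweg type, when the coefficient of the usual KdV nonlinearity vanishes. The result holds for prepared data, in all dimensions, for every order of degeneracy, and on any compact interval of existence of the limit. Every smooth solution of the limit equation is attained. This applies to the nonlinear Schr\"odinger and easy plane Landau--Lifshitz equations, for which Chiron derived the modified equations and gave a partial justification.
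\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

This paper deals with long waves on a constant background, for a class of systems which contains the nonlinear Schr\"odinger, Landau--Lifshitz and irrotational Euler--Korteweg equations. On times of order $\eps^{-3}$, waves of length $\eps^{-1}$ and amplitude $\eps^2$ obey the KdV equation in dimension one, and the KP-I equation in higher dimensions. It may happen that the nonlinear term of these equations has a zero coefficient. Nonlinear effects then require a larger amplitude $\eps^{2/p}$, $p\geq 2$, and one expects a generalized KdV or KP-I equation with a nonlinearity of degree $p+1$. Our purpose is to prove this on the whole time scale $\eps^{-3}$.

The nondegenerate case $p=1$ is well understood. It was treated in \cite{BGSS,CR,Chiron} for nonlinear Schr\"odinger equations, in \cite{BC} for the Euler--Korteweg system, and by Germain and Rousset \cite{GR} for Schr\"odinger maps; see also the recent paper \cite{ST}. The closest work to ours is that of Chiron \cite{Chiron}. He derived the modified KdV and KP-I equations ($p=2$) from nonlinear Schr\"odinger and Landau--Lifshitz equations, and obtained a partial justification. To our knowledge, the justification on the full time scale has remained open since then. For other models in dimension one, degenerate limits were established in \cite{KP} for lattices whose nonlinearity is itself of degree $p+1$, and in \cite{PX} for an Euler--Poisson system with $p=2$.

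\subsection{The Hamiltonian picture}

Let $d\geq1$. The unknowns are two real functions $\rho,\theta$ of $(s,z)\in\R\times\R^d$, which solve
\begin{equation}\label{EK}
\boxed{
\begin{aligned}
&\partial_s\rho+\dv(\alpha(\rho)\nabla\theta)=0,\\
&\partial_s\theta+\tfrac12\alpha'(\rho)|\nabla\theta|^2+F'(\rho)=\dv(K(\rho)\nabla\rho)-\tfrac12K'(\rho)|\nabla\rho|^2 .
\end{aligned}}
\end{equation}
These are Hamilton's equations $\partial_s\rho=\delta H/\delta\theta$, $\partial_s\theta=-\delta H/\delta\rho$. The energy and the momentum are
$$
H=\int\tfrac12\alpha(\rho)|\nabla\theta|^2+\tfrac12K(\rho)|\nabla\rho|^2+F(\rho),\qquad P=\int\rho\,\partial_{z_1}\theta .
$$
We call a solution \emph{smooth} if $(\rho,\nabla\theta)$ is $C^\infty$ in time with values in $H^\infty(\R^d)$. The functions $\alpha,K,F$ are smooth near $0$, and the speed of sound is normalized to one:
\begin{equation}\tag{H1}\label{H1}
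\alpha(0)=F''(0)=1,\qquad F(0)=F'(0)=0,\qquad \kappa:=K(0)>0 .
\end{equation}
Set $G(\rho)=F(\rho)-\rho^2/(2\alpha(\rho))$. The nonlinear coefficient of the usual KdV limit is proportional to $G'''(0)$. We assume that, for some integer $p\geq2$ and some $\gamma\in\R$,
\begin{equation}\tag{H2}\label{H2}
G'(\rho)=\gamma\rho^{p+1}+O(\rho^{p+2}).
\end{equation}

\subsection{The degenerate scaling}

Write $z=(z_1,z_\perp)$, and set
\begin{equation}\label{scaling}
\begin{gathered}
a=\eps^{2/p},\qquad t=\eps^3s,\quad x=\eps(z_1-s),\quad y=\eps^2z_\perp,\\
\rho=aA(t,x,y),\qquad \theta=\frac a\eps\,\phi(t,x,y).
\end{gathered}
\end{equation}
If $d=1$, everything that involves $y$ is to be omitted. Formally, $A$ and $\partial_x\phi$ have a common limit which solves
\begin{equation}\label{gKP}
\boxed{2\partial_tA-\kappa\partial_x^3A+\gamma\partial_x(A^{p+1})+\partial_x^{-1}\Delta_yA=0 .}
\end{equation}
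We understand \eqref{gKP} through Duhamel's formula for the unitary group generated by the Fourier multiplier $L=\frac12(\kappa\partial_x^3-\partial_x^{-1}\Delta_y)$. In terms of the phase, it reads
\begin{equation}\label{pot}
2\phi_{xt}-\kappa\phi_{xxxx}+\gamma\partial_x(\phi_x^{p+1})+\Delta_y\phi=0 .
\end{equation}

Hypothesis \eqref{H2} only weakens the interaction of the right-going wave with itself. In general \eqref{EK} keeps its other quadratic terms, so that the usual energy estimate gives control for $s\lesssim(a\eps)^{-1}$, that is, for $t\lesssim\eps^{2-2/p}$. This suffices when $p=1$. When $p\geq2$, this interval shrinks to a point, which is the difficulty to be overcome.

\subsection{Uniform existence}

The left-going wave is measured by
$$
W=\frac1\eps\Big(\phi_x-\frac{A}{\alpha(aA)}\Big).
$$
With $\nabla^\eps=(\partial_x,\eps\nabla_y)$ and $\partial=(\partial_t,\partial_x,\nabla_y)$, we define
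$$
Y=(A,\,W,\,\nabla_y\phi,\,\nabla^\eps A),\qquad \E_k(t)^2=\sum_{|m|\leq k}\|\partial^mY(t)\|_{L^2}^2 .
$$
At the initial time, the time derivatives are computed from the equations.

\begin{thm}[Uniform existence]\label{thm1}
Assume \eqref{H1} and \eqref{H2}, and let $k\geq d+8$ and $M>0$. There are $T,E,\eps_0>0$ such that, if $\eps\leq\eps_0$, smooth data with $\E_k(0)\leq M$ give rise to a unique smooth solution of \eqref{EK} for $t\in[0,T]$. It satisfies $\E_k\leq E$ on $[0,T]$.
\end{thm}

The proof builds on the method of \cite{GR}. There, time derivatives in the moving frame are included in the energy; the left-going wave is measured by a combination of energy and momentum; and the phase is bounded in $L^\infty$ by using that this wave is transported at speed $\eps^{-2}$. We use these ideas as follows.
\begin{itemize}
\item We define $W$ nonlinearly, by completing the square in $H-cP$. In a slightly subsonic frame, \eqref{H2} makes this functional a uniformly convex function of $Y$.
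\item We differentiate with $\partial_t$, where \cite{GR} uses $\eps^2\partial_t$. The only singular terms left in the energy identity are two commutators, of apparent size $a/\eps$.
\item The fast transport equation for $W$ bounds $\partial_t\phi$ and $W/\eps$ in uniformly local norms. Together with an identity of virial type, this shows that the two commutators contribute only $O(a)$.
\end{itemize}
Preparing data by bounding their time derivatives is the method of Browning and Kreiss \cite{BK}. Modified energies built on time derivatives appear, for instance, in \cite{PTV}.

\subsection{Derivation of the generalized KP-I equation}

The next result identifies the limit, and extends the uniform bounds to any compact interval on which the limit exists.

\begin{thm}[Generalized KdV and KP-I limit]\label{thm2}
Assume \eqref{H1} and \eqref{H2}, and let $k\geq d+8$ and $T>0$. Let $\phi^0$ solve \eqref{pot}, with $\nabla_{x,y}\phi^0\in C^\infty([0,T],H^\infty)$, and set $A^0=\phi^0_x$. Consider smooth data such that, as $\eps\to0$, $\E_k(0)$ stays bounded and $A(0)\to A^0(0)$ in $L^2$. Then for $\eps$ small the solution exists on $[0,T]$, $\E_k$ is uniformly bounded there, and for $0\leq l\leq k-3$
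\begin{equation}\label{error}
\sup_{[0,T]}\big(\|A-A^0\|_{H^l}+\|\phi_x-A^0\|_{H^l}\big)\leq C\big(\|A(0)-A^0(0)\|_{H^l}+\eps^{2/p}\big).
\end{equation}
\end{thm}

It is not obvious that such data exist, since a formal expansion produces higher and higher powers of $\partial_x^{-1}$. We obtain them by switching the wave on slowly with an external potential. A similar device is used to balance geophysical flows \cite{GMO}.

\begin{thm}[Every smooth solution is attained]\label{thm3}
Assume \eqref{H1} and \eqref{H2}, and let $A^0\in C([0,T],H^\infty)$ be any solution of \eqref{gKP}. For $\eps$ small, there are smooth solutions of \eqref{EK} on $0\leq s\leq T\eps^{-3}$ such that $A$ and $\phi_x$ converge to $A^0$ in $C([0,T],H^l)$ for every $l$.

If $A^0=\phi^0_x$, where $\phi^0\in C^\infty([0,T],H^\infty)$ solves \eqref{pot}, they can be chosen so that, for all $k$ and $l$, $\E_k$ stays bounded and the left-hand side of \eqref{error} is $O(\eps^{2/p})$ as $\eps\to0$.
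\end{thm}

The first statement requires neither smallness nor a zero mass constraint on $A^0$. For the modified KdV equation, the time derivatives need not be prepared at all.

\begin{thm}[Modified KdV limit in the energy norm]\label{thm4}
Assume \eqref{H1} and \eqref{H2} with $d=1$, $p=2$, and let $A^0\in C([0,T],H^\infty)$ solve \eqref{gKP}. There are $D_0,\eps_0,C>0$ with the following property. Let $\eps\leq\eps_0$, and consider a smooth solution on $[0,T']\subset[0,T]$. Set
$$
D(t)=\|A(t)-A^0(t)\|_{H^1}+\|W(t)\|_{L^2}.
$$
If $D(0)\leq D_0$, then $D\leq C(D(0)+\eps)$ on $[0,T']$. For the nonlinear Schr\"odinger equation, smooth data with $D(0)\le D_0$ give a solution on all of $[0,T]$.
\end{thm}

When $d\geq2$ or $p\geq3$, we do not treat data for which only $W$ is assumed small. In those cases our results concern prepared data, in the sense of Theorems \ref{thm2} and \ref{thm3}.

\subsection{Organization of the paper}
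\begin{itemize}
\item Section \ref{secex} spells out \eqref{H2} and the limit equation for the physical models.
\item Section \ref{secprel} contains product estimates, local existence, and the rescaled system.
\item The uniform estimates and Theorem \ref{thm1} are proved in Section \ref{secunif}.
\item Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{seclim}, and Theorem \ref{thm4} in Section \ref{secmkdv}.
\end{itemize}

\section{Examples}\label{secex}

\subsection{The nonlinear Schr\"odinger equation}
Consider
$$
i\partial_s\Psi+\tfrac12\Delta\Psi=\mathcal N(|\Psi|^2)\Psi,\qquad \mathcal N(1)=0,\quad\mathcal N'(1)=1,
$$
with $\mathcal N$ smooth. The Madelung transform $\Psi=\sqrt{1+\rho}\,e^{i\theta}$ gives \eqref{EK} with $\alpha=1+\rho$, $K=\frac1{4(1+\rho)}$ and $F'(\rho)=\mathcal N(1+\rho)$. Thus $\kappa=\frac14$, and \eqref{H2} means that
$$
\mathcal N(n)=\tfrac12(1-n^{-2})+\gamma(n-1)^{p+1}+O\big((n-1)^{p+2}\big).
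$$
For $p=2$ the condition is $\mathcal N''(1)=-3$, and $\gamma=\frac16\mathcal N'''(1)-2$. An example is the cubic-quintic nonlinearity $\mathcal N(n)=(n-1)-\frac32(n-1)^2$, for which $\gamma=-2$.

\subsection{The Euler--Korteweg system}
Irrotational capillary fluids of density $1+\rho$ correspond to $\alpha=1+\rho$ and an arbitrary positive capillarity $K$. Since \eqref{H2} does not involve $K$, the condition on $F'$ is the same as above.

\subsection{The Landau--Lifshitz equation with an easy plane}
Let $m$ take values in $\mathbb S^2\subset\mathbb C\times\R$ and solve
$$
\partial_sm+m\times(\Delta m-m_3e_3)=0 .
$$
Writing $m=(\sqrt{1-\rho^2}\,e^{i\theta},\rho)$, we find \eqref{EK} with $\alpha=1/K=1-\rho^2$ and $F=\rho^2/2$. Here $G=-\frac12\rho^4+O(\rho^6)$, so that $p=2$ without any tuning. The limit is the focusing equation
$$
2\partial_tA-\partial_x^3A-2\partial_x(A^3)+\partial_x^{-1}\Delta_yA=0 .
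$$

\section{Preliminaries}\label{secprel}

\subsection{Functional spaces}

Throughout, $k\geq d+8$ and $\nu=\lfloor d/2\rfloor+1$, so that $k/2+1+\nu\leq k-2$. Let $\|v\|_{\ul}$ be the supremum of the $L^2$ norms of $v$ on unit cubes of $\R^d$. At a given time we set
$$
\|u\|_l^2=\sum_{|m|\leq l}\|\partial^mu\|_{L^2}^2,\quad
\|u\|_{l,\ul}=\sum_{|m|\leq l}\|\partial^mu\|_{\ul},\quad
|u|_*=\max_{|m|\leq\frac{k+1}2}\|\partial^mu\|_{L^\infty}.
$$
These norms include time derivatives, and $\E_k=\|Y\|_k$. The space $H^1_\eps$ has norm $\|u\|_{L^2}+\|\nabla^\eps u\|_{L^2}$, and $H^{-1}_\eps$ is its dual.

The Sobolev embedding on each cube gives
\begin{equation}\label{sob}
\|uv\|_{L^2}\lesssim\|u\|_{H^\nu}\|v\|_{\ul},\qquad \|v\|_{L^\infty}\lesssim\|v\|_{\nu,\ul},\qquad |u|_*\lesssim\|u\|_{k-1}.
\end{equation}
Let $l,l'\in\{k-1,k\}$, $|m|\leq l$, $|n|\leq l'$ and $|m|+|n|\leq k+2$. One of $|m|,|n|$ is at most $k/2+1$, and therefore
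\begin{equation}\label{prod}
\|\partial^mu\,\partial^nv\|_{L^2}\lesssim\|u\|_l\|v\|_{l',\ul},\qquad
\|\partial^mu\,\partial^nv\|_{\ul}\lesssim\|u\|_{l,\ul}\|v\|_{l',\ul}.
\end{equation}

For a smooth function $\Phi$ and $|m|=k$, write $\partial^m(\Phi(u))=\Phi'(u)\partial^mu+N_m[\Phi]$. Each term of $N_m[\Phi]$ contains at least two derivatives of $u$, all of order between $1$ and $k-1$. Putting the highest one in $L^2$, we get
\begin{equation}\label{chain}
\|N_m[\Phi]\|_{L^2}\leq C(|u|_*)\|u\|_{k-1},\qquad \|\partial N_m[\Phi]\|_{L^2}\leq C(|u|_*)\|u\|_k .
\end{equation}
In particular, if $e$ is a smooth scalar function and $\dot u=\partial^mu$,
\begin{equation}\label{modif}
\Big|\int\partial^m(e'(u))\cdot\dot u_t-\frac d{dt}\int\Big(\tfrac12e''(u)(\dot u,\dot u)+N_m[e']\cdot\dot u\Big)\Big|\leq C(|u|_*)\|u\|_k^2 .
\end{equation}

\subsection{Local existence}

We shall need to add a given potential $V\in C^\infty(\R,H^\infty)$ to the right-hand side of the second equation of \eqref{EK}. The Cauchy problem for the Euler--Korteweg system is studied in \cite{BDD}. We include a short argument which covers our setting. In this subsection, derivatives are taken in $(s,z)$.

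Write $H=\int e(X)$, with $X=(\rho,\nabla\theta,\nabla\rho)$. By \eqref{H1}, there is $r_0>0$ such that $e''$ is positive definite on $\{|X|\leq2r_0\}$.

\begin{lem}\label{lemloc}
Data $X\in H^\infty$ with $|X|\leq r_0$ give rise to a unique local smooth solution. It can be continued as long as $|X|\leq r_0$ and $\|X\|_{d+8}$ stays bounded.
\end{lem}

\begin{proof}
Computing $\int\partial^m\rho_s\,\partial^m\theta_s$ from each of the two equations gives
$$
\int\partial^m(e'(X))\cdot\partial^mX_s=\int\partial^mV\,\partial^m\rho_s .
$$
We use \eqref{modif} on the left, integrate by parts in time on the right, and sum over $|m|=k$. As long as $|X|\leq2r_0$, we obtain for every $k\geq d+8$
\begin{equation}\label{locest}
\|X(s)\|_k^2\leq C\Big(1+\|X(s_0)\|_k^2+\int_{s_0}^s\|X\|_k^2\Big)
\end{equation}
on bounded intervals, where $C$ depends on $V$ and on $\sup_{[s_0,s]}\|X\|_{k-1}$. We also have $\frac{d}{ds}\|X\|_{k-1}\leq\|X\|_k$.

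Now apply a sharp Fourier cutoff to the data and to the expressions for $\partial_s\rho$ and $\partial_s\theta$. This gives an ordinary differential equation for $(\rho,\nabla\theta)$ in $L^2$. Since the cutoff is an orthogonal projection, \eqref{locest} still holds. Moreover $\|X(s_0)\|_k$ is bounded in terms of a Sobolev norm of the data. Taking $k=d+8$, we get a time interval, independent of the cutoff, on which $\|X\|_{d+8}$ is bounded and $|X|\leq2r_0$. By induction on $k$, all higher norms are bounded on this interval, and a smooth solution follows by compactness. The same induction proves the continuation criterion.

Finally, the difference $Z$ of two solutions satisfies $\int(e'(X_1)-e'(X_2))\cdot Z_s=0$. Write $e'(X_1)-e'(X_2)=SZ$, with $S$ symmetric and positive definite. Then $\frac d{ds}\int SZ\cdot Z=\int S_sZ\cdot Z$, which gives uniqueness.
\end{proof}

\subsection{The system in a subsonic frame}

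Let $\lambda\geq0$ and $c=1-\lambda\eps^2$. We use \eqref{scaling} with $x=\eps(z_1-cs)$, and write $V=a\eps^2f$. From now on $\alpha$ and $K$ are evaluated at $aA$. Define
\begin{equation}\label{defs}
R(A)=\frac{cA}{\alpha(aA)},\qquad \sigma=R'(A),\qquad \eps W=\phi_x-R(A),\qquad j=\frac{\alpha W}\eps ,
\end{equation}
and let $Y$ and $\E_k$ be as before. Completing the square, we find that the density of $H-cP$ is $a^2\eps^2h(Y)$, where
$$
h(Y)=\frac\alpha2\big(W^2+|\nabla_y\phi|^2\big)+\frac K2|\nabla^\eps A|^2+\frac{G(aA)}{a^{p+2}}+\frac{1-c^2}{2\eps^2}\,\frac{A^2}\alpha .
$$
Hence \eqref{EK} becomes
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&A_t+j_x+\dv_y(\alpha\nabla_y\phi)=0,\\
&\phi_t=\sigma j-g,\qquad g:=\partial_Ah(Y)-\nabla^\eps\cdot(K\nabla^\eps A)-f .
\end{aligned}\right.
\end{equation}
By \eqref{H2}, and since $\eps\leq a$, we have $h=h_0+ah_1$, with
$$
h_0=\tfrac12\big(W^2+|\nabla_y\phi|^2+\kappa|\nabla^\eps A|^2\big)+\G(A),\qquad \G(A)=\lambda A^2+\frac{\gamma A^{p+2}}{p+2}.
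$$
The function $h_1$ vanishes to second order at $0$, and its derivatives are locally bounded, uniformly for $\eps$ small.

The theorems are stated for $\lambda=0$. Passing to $\lambda>0$ replaces $x$ by $x-\lambda t$ in $A,\phi,f$, and adds $\lambda\eps A/\alpha$ to $W$.

\subsection{Notations}
We write $u=O_X(r)$ if $\|u\|_X\lesssim r$. In Sections \ref{secunif} and \ref{seclim}, implicit constants may depend on $k$, $\lambda$ and the bound $M$ in \eqref{apriori} below, but not on $\eps$. We take $\eps$ small in terms of these quantities. For functions of time, $u\equiv v$ means that
$$
u-v=\frac{dr_1}{dt}+r_2\qquad\text{with}\qquad|r_1|+|r_2|\lesssim a .
$$

\section{The uniform estimates}\label{secunif}

\subsection{The a priori assumption}

We consider a smooth solution of \eqref{sys} on $[t_0,t_1]$ such that
\begin{equation}\label{apriori}
\E_k\leq M,\qquad\|f\|_{k+1}\leq M .
\end{equation}
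From \eqref{defs}, \eqref{sys} and the chain rule, we read off
\begin{equation}\label{basic}
\begin{gathered}
\|\nabla_{x,y}\phi\|_k+\eps\|j\|_k+\|g\|_{k-1}\lesssim1,\qquad \|\sigma-c\|_k+\|\nabla^\eps\sigma\|_k\lesssim a,\\
\partial^mg=O_{H^{-1}_\eps}(1)\quad\text{if }|m|=k .
\end{gathered}
\end{equation}
Moreover, $R^{(r)}(A)=O_{L^\infty}(a)$ for $r\geq2$.

\subsection{Estimates on the phase}

In $L^2$, we only know that $j$ and $\phi_t$ are $O(\eps^{-1})$. Locally they are much smaller. To see this, insert the first equation of \eqref{sys} in $\phi_{xt}=\eps W_t+(\sigma-c)A_t+cA_t$, and use that $cj=\phi_t+g-(\sigma-c)j$. We find
\begin{equation}\label{transport}
2\phi_{xt}-\eps W_t=(\sigma-c)A_t+\partial_x\big((\sigma-c)j-g\big)-c\,\dv_y(\alpha\nabla_y\phi).
\end{equation}
Since the singular part of $\phi_t$ is $W/\eps$, this is the fast transport equation for $W$.

\begin{lem}\label{lemphase}
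Under \eqref{apriori}, we have $\|\phi_t\|_{k-1,\ul}+\|j\|_{k-1,\ul}\lesssim1$.
\end{lem}

\begin{proof}
Fix a time, and set $J=\|j\|_{k-1,\ul}$, which is finite. Let $u=\partial^n\phi_t$ with $|n|\leq k-1$. By \eqref{sys} and \eqref{basic},
$$
\|u\|_{L^2}\lesssim\eps^{-1},\qquad\|\nabla_{x,y}u\|_{L^2}\lesssim1 .
$$
Applying $\partial^n$ to \eqref{transport} and using \eqref{prod}, we get $u_x=\eps v_1+av_2+\partial_xv_3+\dv_yv_4$, with
$$
\|v_1\|_{L^2}+\|v_2\|_{L^1}+\|v_4\|_{L^2}\lesssim1,\qquad\|v_3\|_{L^2}\lesssim1+aJ .
$$
Let $(\xi,\eta)$ be the Fourier variables, and $\omega=|\xi|+|\eta|^2$. Then
$$
\omega|\hat u|\lesssim\eps|\hat v_1|+a+|\xi||\hat v_3|+|\eta|\big(|\hat v_4|+|\widehat{\nabla_yu}|\big).
$$
For $r\leq1$, the set $\{\omega\leq r\}$ has measure $O(r)$. It follows that $\int_{\omega\leq\eps^2}|\hat u|\lesssim\eps\|u\|_{L^2}\lesssim1$, and that on $\Omega=\{\eps^2<\omega\leq1\}$
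$$
\|\omega^{-1}\|_{L^2(\Omega)}\lesssim\eps^{-1},\qquad\|\omega^{-1}\|_{L^1(\Omega)}\lesssim|\log\eps| .
$$
Integrating first in $\xi$, we also have $\|\,|\eta|\,\omega^{-1}\|_{L^2(\Omega)}\lesssim1$. Since $a|\log\eps|\lesssim1$, we obtain
$$
\int_{\omega\leq1}|\hat u|\lesssim1+aJ .
$$
Thus the part of $u$ with $\omega\leq1$ is $O_{L^\infty}(1+aJ)$. The other part is $O_{L^2}(1)$, by the bound on the gradient. Hence $\|\phi_t\|_{k-1,\ul}\lesssim1+aJ$. Finally, $j=\sigma^{-1}(\phi_t+g)$ and \eqref{prod} give $J\lesssim1+aJ$. For $\eps$ small, this yields $J\lesssim1$.
\end{proof}

Let $|m|=k$. By the lemma and \eqref{prod}, $[\partial^m,\sigma]j=O_{L^2}(a)$. The second equation of \eqref{sys} then gives
\begin{equation}\label{topj}
\sigma\,\partial^mj=\partial^m\phi_t+O_{H^{-1}_\eps}(1).
\end{equation}
If $\partial^m$ contains a space derivative, then $\partial^m\phi_t=O_{L^2}(1)$ by \eqref{basic}. Since multiplication by $\sigma^{-1}$ is bounded on $H^1_\eps$, we deduce that
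\begin{equation}\label{topj2}
\partial^mj=O_{H^{-1}_\eps}(1)\qquad\text{if }|m|=k\text{ and }\partial^m\neq\partial_t^k .
\end{equation}

\subsection{Estimates on the energy}

The point of the next proposition is that $C_0$ does not depend on $M$.

\begin{prop}\label{propmain}
Given $\Lambda,T_0>0$, there is $C_0=C_0(k,\Lambda,T_0)\geq1$ with the following property. Consider a smooth solution of \eqref{sys} with $\lambda=0$ on $[t_0,t_1]$, where $t_1-t_0\leq T_0$. Assume \eqref{apriori} and $|A|_*\leq\Lambda$. If $\eps\leq\eps_0(k,\Lambda,T_0,M)$, then
$$
\sup_{[t_0,t_1]}\E_k\leq C_0\Big(1+\E_k(t_0)+\sup_{[t_0,t_1]}\|f\|_{k+1}\Big).
$$
\end{prop}

\begin{proof}
We denote by $C_\Lambda$ constants which are independent of $M$ and $\eps$.

\step{Step 1: change of frame.} Choose $\lambda=\lambda(\Lambda)$ such that $\G''\geq1$ on $[-\Lambda,\Lambda]$. Passing to the corresponding frame preserves $\|A\|_{L^\infty}$. It changes $\E_k$, $|A|_*$ and $\|f\|_{k+1}$ by at most a factor $C_\Lambda$ and a term $O(\eps)$. It is therefore enough to prove the estimate in this frame.

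\step{Step 2: the energy identity.} Fix $|m|=k$, and let a dot stand for $\partial^m$. We compute $\int\dot A_t\dot\phi_t$ from each equation of \eqref{sys}:
$$
\int\partial^mj\;\dot\phi_{xt}+\partial^m(\alpha\nabla_y\phi)\cdot\nabla_y\dot\phi_t=\int\dot A_t\big(\partial^m(\sigma j)-\dot g\big).
$$
Since $\dot\phi_{xt}=\eps\dot W_t+\partial^m(\sigma A_t)$ and $\eps j=\partial_Wh(Y)$, this can be written
\begin{equation}\label{identity}
\int\partial^m(h'(Y))\cdot\dot Y_t+\underbrace{\int\partial^mj\,[\partial^m,\sigma]A_t}_{I}+\underbrace{\int-\dot A_t\,[\partial^m,\sigma]j}_{II}=\int\dot f\dot A_t .
\end{equation}
By \eqref{modif}, the contribution of $ah_1$ to the first term is $\equiv0$. We apply \eqref{modif} to $\G(A)$ as well, and integrate by parts in time on the right. Setting
$$
E_m=\int\tfrac12h_0''(Y)(\dot Y,\dot Y)+N_m[\G']\dot A-\dot f\dot A,
$$
we get
\begin{equation}\label{Em}
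\frac{dE_m}{dt}+I+II\equiv\mathcal R_m,\qquad|\mathcal R_m|\leq C_\Lambda\big(\E_k^2+\|f\|_{k+1}^2\big).
\end{equation}
Steps 3 to 6 show that $I+II\equiv0$.

\step{Step 3: a first reduction of $II$.} Write $[\partial^m,\sigma]j=R''(A)\dot Aj+\Gamma$, where
$$
\Gamma=N_m[R']\,j+\sum_{0\neq n\leq m,\ n\neq m}\binom mn\partial^n\sigma\,\partial^{m-n}j .
$$
By Lemma \ref{lemphase}, $R''(A)j$ and its time derivative are $O_{L^\infty}(a)$. Hence $\int R''(A)j\dot A\dot A_t\equiv0$, and
$$
II\equiv-\int\dot A_t\,\Gamma .
$$
Only derivatives of $A$ and $j$ of order at most $k-1$ occur in $\Gamma$. Let $\partial_i$ be any first order derivative, and let $e_l$ denote the unit multi-indices. By \eqref{prod}, \eqref{chain} and Lemma \ref{lemphase},
\begin{equation}\label{Gamma}
\Gamma=O_{L^2}(a),\qquad\partial_i\Gamma=\sum_lm_l\,\partial_l\sigma\;\partial_i\partial^{m-e_l}j+O_{L^2}(a).
\end{equation}

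\step{Step 4: the case $\partial^m\neq\partial_t^k$.} By \eqref{prod} and \eqref{basic},
\begin{equation}\label{H1prod}
\partial^n\sigma\,\partial^{n'}A=O_{H^1_\eps}(a)\qquad\text{if }1\leq|n|\leq k,\quad|n'|\leq k,\quad|n|+|n'|\leq k+1 .
\end{equation}
Thus $[\partial^m,\sigma]A_t=O_{H^1_\eps}(a)$, and $I=O(a)$ by \eqref{topj2}. Next, write $\partial^m=\partial_i\partial^{m'}$, where $\partial_i$ is a space derivative. Then $II\equiv\int\partial^{m'}A_t\,\partial_i\Gamma$. This is $O(a)$ by \eqref{Gamma}, \eqref{H1prod}, and \eqref{topj2} applied to $\partial_i\partial^{m-e_l}j$.

\step{Step 5: the case $\partial^m=\partial_t^k$.} Here $I$ and $II$ both reduce to multiples of
$$
Z=\int\sigma_t\,\dot A\,\partial_t^kj .
$$
For $II$, an integration by parts in time and \eqref{Gamma} give $II\equiv\int\dot A\,\Gamma_t\equiv kZ$.

For $I$, we use the chain rule in the form
\begin{equation}\label{faa}
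\partial_t^k(R(A))=\sigma\dot A+\Gamma_0,\qquad[\partial_t^k,\sigma]A_t=(k+1)\sigma_t\dot A+\Gamma_1 .
\end{equation}
Both $\Gamma_0$ and $\Gamma_1$ are sums of terms
$$
\widetilde\Gamma=\mu\,\partial_t^{n_1}A\cdots\partial_t^{n_r}A,\qquad r\geq2,\quad n_i\leq k-1,\quad\textstyle\sum n_i\leq k+1,
$$
with $\mu,\mu_t=O_{L^\infty}(a)$. For any such term,
\begin{equation}\label{lower}
\int\widetilde\Gamma\,\partial_t^kj=\frac d{dt}\int\widetilde\Gamma\,\partial_t^{k-1}j-\int\widetilde\Gamma_t\,\partial_t^{k-1}j\equiv0 .
\end{equation}
Indeed, in each product the highest derivative of $A$ is bounded in $L^2$. The others have order at most $k/2+1$, and so are bounded in $H^\nu$. By \eqref{sob} and Lemma \ref{lemphase}, the product of one of them with $\partial_t^{k-1}j$ is bounded in $L^2$. We conclude that $I+II\equiv(2k+1)Z$.

\step{Step 6: the virial identity.} We now show that $Z\equiv-Z$. Set
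$$
\psi=\partial_t^k\phi,\qquad b=\sigma_t/\sigma .
$$
We have $\psi\in H^\infty$, $\|\psi\|_{\ul}+\|\nabla_{x,y}\psi\|_{L^2}\lesssim1$ and $\|b\|_{k-1}\lesssim a$. By \eqref{sob},
\begin{equation}\label{betapsi}
\|\beta\psi\|_{H^1}\lesssim a\qquad\text{whenever }\|\beta\|_{H^{\nu+1}}\lesssim a .
\end{equation}
Since $b\dot A=O_{H^1_\eps}(a)$, \eqref{topj} and \eqref{betapsi} give
$$
Z\equiv\int b\dot A\,\psi_t\equiv-\int b\psi\,\dot A_t .
$$
We replace $\dot A_t$ by means of the first equation of \eqref{sys} and integrate by parts in space. The transverse term is $O(a)$ by \eqref{betapsi}, and we are left with
\begin{equation}\label{Zsplit}
Z\equiv-\int b\,\psi_x\,\partial_t^kj-\int b_x\,\psi\,\partial_t^kj .
\end{equation}
In the first integral, $\psi_x=\sigma\dot A+\Gamma_0+\eps\dot W$ by \eqref{faa}. The term $b\Gamma_0$ is covered by \eqref{lower}. The term $\eps b\dot W$ contributes $O(a)$, because $\eps\|j\|_k\lesssim1$. Hence
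$$
\int b\,\psi_x\,\partial_t^kj\equiv Z .
$$
For the second integral, let $\beta=b_x/\sigma$. By \eqref{topj} and \eqref{betapsi},
$$
\int b_x\,\psi\,\partial_t^kj\equiv\int\beta\psi\psi_t=\frac12\frac d{dt}\int\beta\psi^2-\frac12\int\beta_t\psi^2 .
$$
Now $\beta=\partial_x\beta_1+\beta_1\beta_2$, with $\beta_1=b/\sigma$ and $\beta_2=\sigma_x/\sigma$. Therefore, by \eqref{betapsi},
$$
\int\beta\psi^2=-2\int(\beta_1\psi)\psi_x+\int(\beta_1\psi)(\beta_2\psi)=O(a).
$$
The same argument applies to $\beta_t=\partial_x\partial_t\beta_1+\partial_t(\beta_1\beta_2)$. So the second integral in \eqref{Zsplit} is $\equiv0$. We obtain $Z\equiv-Z$, that is, $Z\equiv0$.

\step{Step 7: conclusion.} Since $\G''(A)\geq1$, \eqref{chain} gives
$$
\tfrac14\min(1,\kappa)\|\dot Y\|_{L^2}^2-C_\Lambda\big(\E_{k-1}^2+\|f\|_k^2\big)\leq E_m\leq C_\Lambda\big(\E_k^2+\|f\|_k^2\big).
$$
Also $\frac d{dt}\E_{k-1}^2\leq2\E_k^2$. We integrate \eqref{Em} and sum over $|m|=k$, to find
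$$
\E_k(t)^2\leq C_\Lambda\Big(\E_k(t_0)^2+(1+T_0)\sup\|f\|_{k+1}^2+\int_{t_0}^t\E_k^2\Big)+O\big((1+T_0)a\big).
$$
The last term is at most $1$ for $\eps$ small, and Gronwall's lemma ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

For later use, we allow a fixed forcing term with $\|f\|_{k+1}\leq M$. By \eqref{sob}, there is $C_1$ such that $|A|_*+|A_t|_*\leq C_1\E_k$. Set
$$
\Lambda=C_1M+1,\qquad E=2C_0(k,\Lambda,1)(1+2M),\qquad T=\min\big(1,(C_1E)^{-1}\big).
$$
As long as $t\leq T$ and $\E_k\leq E$, we have $|A|_*\leq\Lambda$. For $\eps$ small, Proposition \ref{propmain} then gives $\E_k\leq E/2$. Moreover, in the original variables, $X=O_{L^\infty}(a)$, and $\|X\|_{d+8}$ is bounded for fixed $\eps$. The theorem follows from Lemma \ref{lemloc} and a continuity argument. \qed

\section{The limit equation}\label{seclim}

In this section $\lambda=0$.

\subsection{Proof of Theorem \ref{thm2}}\label{secthm2}

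Again we allow a fixed $f\in C^\infty(\R,H^\infty)$ in \eqref{sys}. In that case $\phi^0$ is assumed to solve \eqref{pot} with right-hand side $f_x$.

\step{Step 1: the error estimate.} Suppose that \eqref{apriori} holds on $[0,t_1]\subset[0,T]$. Then
$$
A=\phi_x+O_{H^k}(a),\qquad g=\gamma A^{p+1}-\kappa A_{xx}-f+O_{H^{k-1}}(a).
$$
By Lemma \ref{lemphase} and \eqref{prod}, we also have $(\sigma-1)j=O_{H^{k-1}}(a)$. Hence \eqref{transport} becomes
$$
2\phi_{xt}-\kappa\phi_{xxxx}+\gamma\partial_x(\phi_x^{p+1})+\Delta_y\phi=f_x+O_{H^{k-3}}(a).
$$
The difference $\chi=\phi-\phi^0$ therefore solves
$$
2\chi_{xt}-\kappa\chi_{xxxx}+\partial_x(Q\chi_x)+\Delta_y\chi=O_{H^{k-3}}(a),
$$
where $Q$ is a polynomial in $\phi_x$ and $\phi_x^0$ which is bounded in $H^k$. Take the $H^l$ scalar product with $\chi_x$, for $l\leq k-3$. The second and fourth terms disappear after an integration by parts, and the third is $O(\|\chi_x\|_{H^l}^2)$. Gronwall's lemma gives \eqref{error} on $[0,t_1]$, with a constant which depends on the bound in \eqref{apriori}.

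\step{Step 2: reaching the time $T$.} By Theorem \ref{thm1}, $\E_k\leq E$ on some interval $[0,T_1]$, where $T_1\leq T$ and $E$ do not depend on $\eps$. Let $M_0$ bound $\E_k(0)$ and $\sup_{[0,T]}\|f\|_{k+1}$, and set
$$
\Lambda=1+\sup_{[0,T]}|A^0|_*,\qquad M=E+2C_0(k,\Lambda,T)(1+2M_0).
$$
Let $t_1\in[T_1,T]$ be such that the solution exists on $[0,t_1]$ and satisfies $\E_k\leq M$ there. Then $A-A^0$ is bounded in $H^k([0,t_1]\times\R^d)$. By Step 1, it tends to zero in $L^2([0,t_1]\times\R^d)$, uniformly in $t_1$. By interpolation, it tends to zero in $H^{k-1}([0,t_1]\times\R^d)$.

Since $k-1>\frac{k+1}2+\frac{d+1}2$, we get $|A|_*\leq\Lambda$ on $[0,t_1]$ for $\eps$ small, independently of $t_1$. Proposition \ref{propmain} then improves the bound to $\E_k\leq M/2$. By Lemma \ref{lemloc} and continuity, we can take $t_1=T$. \qed

\subsection{Proof of Theorem \ref{thm3}}\mbox{}

\step{Step 1: solutions which are smooth in time.} Let $\phi^0\in C^\infty([0,T],H^\infty)$ solve \eqref{pot}. Then $\Delta_y\phi^0=q_x$, where
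$$
q=-2\phi^0_t+\kappa\phi^0_{xxx}-\gamma(\phi^0_x)^{p+1}\in C^\infty([0,T],H^\infty).
$$
We extend $\phi^0$ and $q$ smoothly to $t<0$ by Seeley's reflection operator \cite{Seeley}, followed by a cutoff in time, so that they vanish for $t\leq-\frac12$. This operation is linear and acts only in $t$. It thus preserves the relation $\Delta_y\phi^0=q_x$. Define
$$
f=2\phi^0_t-\kappa\phi^0_{xxx}+\gamma(\phi^0_x)^{p+1}+q .
$$
This function is smooth with values in $H^\infty$, and is supported in $-\frac12\leq t\leq0$. The extension of $\phi^0$ solves \eqref{pot} with right-hand side $f_x$.

We solve \eqref{sys} with this forcing term and zero data at $t=-1$. Then $\E_k(-1)=0$ for all $k$. By Section \ref{secthm2}, the solution exists on $[-1,T]$ for $\eps$ small, each $\E_k$ stays bounded as $\eps\to0$, and the error is $O(a)$ in each $H^l$. For $t\geq0$ it solves \eqref{EK} without potential. This proves the second statement.

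\step{Step 2: approximation of a general solution.} Let $A^0\in C([0,T],H^\infty)$ solve \eqref{gKP}, and extend it by $A^0(t)=(1+t)e^{tL}A^0(0)$ on $[-1,0]$. It then solves
\begin{equation}\label{forced}
A_t=LA-\tfrac\gamma2\partial_x(A^{p+1})+\tfrac12\ell,\qquad A(-1)=0,
\end{equation}
with a source $\ell$ which belongs to $C([-1,0],H^\infty)$ and vanishes for $t>0$. Since $\partial_xC_c^\infty(\R^d)$ is dense in every $H^l$, there are $f_n\in C_c^\infty((-1,0)\times\R^d)$ such that $\partial_xf_n\to\ell$ in $L^1([-1,0],H^l)$ for all $l$.

The operator $L$ is a skew-adjoint Fourier multiplier, so it plays no role in $H^l$ estimates. The classical energy method thus applies to \eqref{forced}, as in \cite{IN}. It gives local existence, the bound
$$
\tfrac d{dt}\|A\|_{H^l}\leq C(\|A\|_{W^{1,\infty}})\|A\|_{H^l}+\|\ell\|_{H^l},
$$
and an $L^2$ estimate for the difference of two solutions which are bounded in $W^{1,\infty}$. By interpolation and continuity, the solutions $A_n$ with source $\partial_xf_n$ exist on $[-1,T]$ for $n$ large. They converge to $A^0$ in $C([-1,T],H^l)$ for every $l$.

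\step{Step 3: conclusion.} Set
$$
\phi_n(t)=\frac12\int_{-1}^te^{(t-t')L}\big(f_n-\gamma A_n^{p+1}\big)(t')\,dt',
$$
and extend it by zero to $t<-1$. Then $\phi_n$ is continuous with values in $H^\infty$, and $\partial_x\phi_n=A_n$. Its backward difference quotients in time, $u=D_\tau\phi_n$, vanish for $t\leq-1$ and solve
$$
u_t=Lu+Q_\tau u_x+\tfrac12D_\tau f_n,
$$
where $Q_\tau$ is bounded in every $H^l$, uniformly in $\tau$. They are therefore bounded in every $H^l$. It follows that $\partial_t\phi_n$ is bounded in every $H^l$ and satisfies the differentiated Duhamel formula with zero data. Iterating this argument, we get $\phi_n\in C^\infty([-1,T],H^\infty)$.

On $[0,T]$, $\phi_n$ solves \eqref{pot}, so that Step 1 applies to it. The first statement follows by letting $n=n(\eps)$ tend to infinity slowly enough. \qed

\section{The case of the modified KdV equation}\label{secmkdv}

We prove Theorem \ref{thm4}. Here $d=1$, $a=\eps$, $f=0$ and $Y=(A,W,A_x)$. Since $a/\eps=1$, the analogue of $I+II$ can be bounded directly. This allows a relative energy argument, of the kind used for Korteweg fluids in \cite{GLT}, which we apply to $H-cP$.

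Let $\Lambda=1+\sup_{[0,T]}\|A^0\|_{L^\infty}$, and work in a frame where $\G''\geq1$ on $[-\Lambda,\Lambda]$. We argue on an interval where $|A|\leq\Lambda$. Implicit constants now depend only on $A^0$, $T$ and the functions $\alpha,K,F$.

\step{Step 1: an approximate solution.} Let
$$
\bar A=A^0(t,x-\lambda t),\qquad\bar\jmath=\tfrac12\big(\G'(\bar A)-\kappa\bar A_{xx}\big),\qquad\bar W=\frac{\eps\bar\jmath}{\alpha(\eps\bar A)} .
$$
Define $\bar Y$, $\bar\sigma$, $\bar g$ and $\bar\phi_x=R(\bar A)+\eps\bar W$ accordingly. Equation \eqref{gKP} says exactly that $\bar A_t+\bar\jmath_x=0$. Therefore
$$
\bar\phi_{xt}-\partial_x(\bar\sigma\bar\jmath-\bar g)=-(\bar\sigma-1)\bar\jmath_x-\partial_x\big((1+\bar\sigma)\bar\jmath-\bar g\big)+\eps\bar W_t .
$$
We have $\bar g=2\bar\jmath+O(\eps)$ and $\bar\sigma=1-2\alpha'(0)\eps\bar A+O(\eps^2)$, and these expansions can be differentiated. Moreover,
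$$
2\bar A\bar\jmath_x=\partial_x\Big(\bar A\G'(\bar A)-\G(\bar A)-\kappa\bar A\bar A_{xx}+\tfrac\kappa2\bar A_x^2\Big).
$$
Hence
$$
\bar\phi_{xt}-\partial_x(\bar\sigma\bar\jmath-\bar g)=q_x+r,\qquad q,\,q_t=O_{L^2}(\eps),\quad r=O_{L^2}(\eps^2).
$$

\step{Step 2: the identity for differences.} Let $\delta$ denote the difference between an exact quantity and its approximation. The computation which led to \eqref{identity} gives
$$
\int\delta(h'(Y))\cdot\delta Y_t=-\int q\,\delta A_t-\int r\,\delta j-S,
$$
where, since $\delta A_t=-\delta j_x$,
$$
S=\int\delta j\,\delta(\sigma A_t)-\delta A_t\,\delta(\sigma j)=\int\delta j\,\big(\bar A_t\,\delta\sigma-\partial_x(\bar\jmath\,\delta\sigma)\big).
$$
We have $\|\delta\sigma\|_{H^1}\lesssim\eps\|\delta Y\|_{L^2}$ and $\|\delta j\|_{L^2}\lesssim\eps^{-1}\|\delta Y\|_{L^2}$. Thus
$$
|S|+\Big|\int r\,\delta j\Big|\lesssim\|\delta Y\|_{L^2}^2+\eps^2 .
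$$

\step{Step 3: conclusion.} The relative energy $\mathcal H=\int h(Y)-h(\bar Y)-h'(\bar Y)\cdot\delta Y$ satisfies
$$
\frac{d\mathcal H}{dt}=\int\delta(h'(Y))\cdot\delta Y_t+\int\big(\delta(h'(Y))-h''(\bar Y)\delta Y\big)\cdot\bar Y_t .
$$
Recall that $h=h_0+\eps h_1$ is a quadratic polynomial in $(W,A_x)$, and that $A$, $\bar Y$ and $\bar Y_t$ are bounded. Hence the last integral is $O(\|\delta Y\|_{L^2}^2)$. For the same reason, and since $\G''\geq1$, $\mathcal H$ is comparable to $\|\delta Y\|_{L^2}^2$ when $\eps$ is small. We obtain
$$
\frac d{dt}\Big(\mathcal H+\int q\,\delta A\Big)\lesssim\|\delta Y\|_{L^2}^2+\eps^2 .
$$
Gronwall's lemma gives $\|\delta Y(t)\|_{L^2}\lesssim D(0)+\eps$. Since $H^1(\R)\subset L^\infty(\R)$, the assumption $|A|\leq\Lambda$ propagates if $D_0$ and $\eps_0$ are small. Returning to the frame $\lambda=0$ changes $W$ by $O_{L^2}(\eps)$, so that $D(t)\lesssim D(0)+\eps$.

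Finally, the nonlinear Schr\"odinger equation is semilinear, and its solution $\Psi\in\Psi(0)+H^\infty$ can be continued as long as it is bounded. The estimate just proved keeps $|\Psi|^2=1+\eps A$ close to $1$. The solution therefore exists, and does not vanish, up to $t=T$. \qed

\end{document}
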